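# Integer Programming with GCD Constraints by a Union Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Défossez, Haase, Mansutti and Pérez [SODA 2024] proved that a feasible integer program with additional constraints $\gcd(f,g)\sim d$ has a solution of polynomial bit length, and likewise for optimal solutions. Their proof passes through linear arithmetic with divisibility and relies on Brun's sieve. We give a short direct proof of the full theorem. After a standard change of variables, it needs two lemmas: a union bound that keeps small GCDs small, and a rank computation that keeps large GCDs large. The resulting bound on the bit length of a feasible solution is optimal up to a constant factor when the numbers in the instance are large.

## 1 Background and overview of main results

Feasibility of integer programs is NP-hard [9]. It belongs to NP because a system of linear inequalities with an integer solution has one of polynomial bit length, a fact due to Borosh and Treybig [4] and to von zur Gathen and Sieveking [14]. This paper concerns the same property in the presence of constraints on greatest common divisors (GCDs).

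We write $\mathbb N$ and $\mathbb Z_+$ for the non-negative and the positive integers, $[a,b]$ for the set of integers from $a$ to $b$, and $\|\cdot\|$ for the largest absolute value of an entry. A *linear polynomial* has integer coefficients, and its constant term counts as one of them. GCDs are non-negative, with $\gcd(0,a)=|a|$. An instance of IP-GCD has the form

$$
\begin{aligned}
\text{minimize}\quad & \mathbf c^\top \mathbf x\\
\text{subject to}\quad & A\mathbf x\le \mathbf b,\\
& \gcd(f_i(\mathbf x),g_i(\mathbf x))\sim_i d_i, \qquad 1\le i\le k.
\end{aligned}
$$

Here $\mathbf x$ ranges over $\mathbb Z^n$, the $f_i$ and $g_i$ are linear polynomials, $d_i\in\mathbb Z_+$, and each $\sim_i$ is one of $\le,=,\ne,\ge$. All data are integers written in binary. We give a new proof of the following result.

**Theorem 1** (Défossez, Haase, Mansutti and Pérez [6]). *Every feasible instance of IP-GCD has a solution of polynomial bit length. Every instance with an optimal solution has an optimal solution of polynomial bit length. The feasibility problem is NP-complete.*

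More precisely, let $n,k\ge1$, and let $s\ge2$ exceed the absolute value of every number in the instance. If the instance is feasible, our proof gives a solution with

$$\|\mathbf x\|\le (kns)^{O(kn)}. \tag{1}$$

Appendix A shows that the order of the exponent cannot be lowered.

### 1.1 The proof at a glance

GCD constraints can be expressed in existential linear arithmetic with divisibility. This theory was shown decidable by Lipshitz [11] and Bel'tyukov [2], placed in NEXPTIME by Lechner, Ouaknine and Worrell [10], and recently shown NEXPTIME-hard by Barros, Cadilhac and Pérez [1]. Starchak [13] studied definability with the predicates $\gcd(\cdot,\cdot)=d$. Carroll and Elder [5] treat GCDs of more than two terms by a reduction to Theorem 1.

The only earlier proof of Theorem 1 that we know of is the one in [6]. It translates an instance into *3-increasing* systems of divisibilities and establishes a quantitative form of Lipshitz's local-to-global principle for them. This requires divisibility modules, an elimination property, $S$-polynomials, and a Chinese remainder theorem with non-congruences derived from Brun's sieve.

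The sieve enters because the variables are assigned one at a time. A prime $p$ then rules out a proportion of order $1/p$ of the values of the current variable, and $\sum 1/p$ diverges. We assign all variables at once. Apart from a few exceptional primes, two non-proportional linear polynomials vanish together modulo $p$ on at most a proportion $1/p^2$ of all points. Since $\sum 1/p^2$ converges, a union bound suffices. We never translate into divisibilities, and we use none of the results of [6].

Several ingredients are borrowed.

- The count with $1/p^2$ is the classical argument for the density of coprime pairs. Ekedahl [7] and Poonen [12] extended it to values of polynomials, and Bodin and Dèbes [3] to several families of polynomials. Lemma 1 is a linear case with an explicit bound, which we prove from scratch.
- Gluing solutions modulo primes by the Chinese remainder theorem (CRT) follows Lipshitz [11].
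- From [6] we take the idea of fixing signs before applying the decomposition of [14], so that all coefficients become non-negative. Our substitution of small variables and our treatment of unbounded objectives also have counterparts there.

### 1.2 Small points with prescribed GCDs

If $d<s$, then the truth of $\gamma\sim d$ depends only on $\min(\gamma,s)$. We therefore start from an arbitrary solution and look for a small point with the same GCDs after truncation at $s$. This treats the four relations together.

Let $k,r\ge1$ and $H\ge2$. Consider pairs $(f_1,g_1),\dots,(f_k,g_k)$ of linear polynomials in $r$ variables, with all coefficients in $[0,H]$, and put

$$\gamma_i(\mathbf y):=\gcd(f_i(\mathbf y),g_i(\mathbf y)).$$

**Theorem 2.** *Let $s\in[1,H]$, and let $\mathbf a\in\mathbb Z^r$ have all entries at least $s$. For every integer $t\ge s$ there is $\mathbf v\in\mathbb Z^r$, with all entries at least $t$ and $\|\mathbf v\|\le r\,t^2(kH)^{O(k)}$, such that*

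$$\min(\gamma_i(\mathbf v),s)=\min(\gamma_i(\mathbf a),s)\qquad\text{for all } i\in[1,k].$$

**Proof sketch.** We take $\mathbf v\equiv\mathbf a$ modulo a number $M_0$ of polynomial bit length that is divisible by all GCDs below $s$. Every $\gamma_i(\mathbf a)$ that divides $M_0$ then also divides $\gamma_i(\mathbf v)$.

Each remaining GCD is made large by forcing a fresh prime to divide it. The danger is that this prime also divides a GCD that must stay small. For example, an odd prime dividing $\gcd(x+y,x-y)$ always divides $\gcd(x,y)$. Lemma 2 shows that such a conflict is unavoidable only for GCDs that already divide $M_0$. Finally, Lemma 1 picks a point in the resulting residue class at which no further prime divides any of the GCDs.

The full proof is in Section 2, and Section 3 derives Theorem 1.

### 1.3 Conclusion and future work

Beyond linear algebra and the CRT, Theorem 1 needs only the classical description of the integer points of a polyhedron and Chebyshev's bound on the $m$-th prime. The results of [6] on increasing systems and on non-congruences have independent interest, and we do not reprove them. Our bound for optimal solutions comes from applying (1) twice. We leave open whether (1) itself holds for optimal solutions.

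## 2 Controlling the prime factors of GCDs

We keep the notation of Section 1.2 and identify a linear polynomial with its vector of $r+1$ coefficients. Call the pair $(f_i,g_i)$ *independent* if its two vectors are linearly independent over $\mathbb Q$. In that case, fix a non-zero $2\times2$ minor of the matrix they form, and let $\delta_i\in[1,H^2]$ be its absolute value. An independent pair has $f_i\ne0$, and coefficients are non-negative, so

$$1\le\gamma_i(\mathbf y)\le f_i(\mathbf y)\le (r+1)H\|\mathbf y\|\qquad\text{for all }\mathbf y\in\mathbb Z_+^r. \tag{2}$$

We use two elementary facts. The second is Gaussian elimination.

- **(F1)** If $\mathbf y\equiv\mathbf y'\pmod m$, then $m\mid\gamma_i(\mathbf y)$ if and only if $m\mid\gamma_i(\mathbf y')$.
- **(F2)** Let $h_1,\dots,h_e$ be linear polynomials that are linearly independent modulo a prime $p$. If the constant $1$ lies in their span modulo $p$, the system $h_1\equiv\dots\equiv h_e\equiv0\pmod p$ has no solution. Otherwise, it leaves $r-e$ variables free and determines the other $e$ from them modulo $p$.

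### 2.1 Avoiding new primes

**Lemma 1.** *Suppose that all $k$ pairs are independent. Let $M$ be a positive multiple of $(4k)!\,\delta_1\cdots\delta_k$, and let $\mathbf w\in\mathbb N^r$. There is $\mathbf v\in\mathbf w+M\,\mathbb Z_+^r$ with*

$$\|\mathbf v\|\le 4k(r+1)H\,(\|\mathbf w\|+M)^2$$

*such that every prime factor of every $\gamma_i(\mathbf v)$ divides $M$.*

*Proof.* Put $B:=(r+1)H(\|\mathbf w\|+M)$ and $N:=4kB$. Let $\mathbf v:=\mathbf w+M\mathbf z$, where $\mathbf z$ is uniformly random in $[1,N]^r$. Then $\|\mathbf v\|\le(\|\mathbf w\|+M)N$, which is the stated bound. By (2), $1\le\gamma_i(\mathbf v)\le BN$.

Fix $i$ and a prime $p\nmid M$. Since $p\nmid\delta_i$, the polynomials $f_i,g_i$ are linearly independent modulo $p$. Moreover, $M$ is invertible modulo $p$. By (F2), the event $p\mid\gamma_i(\mathbf v)$ is therefore either impossible or determines two entries of $\mathbf z$ modulo $p$ from the other entries. A residue class has at most $N/p+1$ elements in $[1,N]$, so

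$$\Pr[\,p\mid\gamma_i(\mathbf v)\,]\le\Big(\frac1p+\frac1N\Big)^2\le\frac2{p^2}+\frac2{N^2}.$$

Primes not dividing $M$ exceed $4k$, and primes above $BN$ cannot divide $\gamma_i(\mathbf v)$. Summing over $i$ and $p$, the probability that $\mathbf v$ fails is at most

$$k\Big(\sum_{m>4k}\frac2{m^2}+BN\cdot\frac2{N^2}\Big)<k\Big(\frac2{4k}+\frac2{4k}\Big)=1.\qquad\square$$

### 2.2 Inserting a fresh prime

**Lemma 2.** *Let $(f_j,g_j)$ be independent, and let $\mathbf a\in\mathbb Z_+^r$ and $I\subseteq[1,k]$ satisfy*

$$\gamma_j(\mathbf a)\nmid\delta_j\prod_{i\in I}\gamma_i(\mathbf a).$$

*For every prime $q>6kH^3$ there is $\mathbf z\in\mathbb Z^r$ such that $q\mid\gamma_j(\mathbf z)$, and $q\nmid\gamma_i(\mathbf z)$ for all $i\in I$.*

*Proof.* Let $V$ be the rational span of $f_j$ and $g_j$. If a linear polynomial $h$ lies in $V$, then Cramer's rule gives $\delta_jh\in\mathbb Zf_j+\mathbb Zg_j$, and so $\gamma_j(\mathbf a)\mid\delta_jh(\mathbf a)$. Thus $1\in V$ would give $\gamma_j(\mathbf a)\mid\delta_j$, and $f_i,g_i\in V$ would give $\gamma_j(\mathbf a)\mid\delta_j\gamma_i(\mathbf a)$. The hypothesis therefore implies that $1\notin V$, and that for each $i\in I$ some $h_i\in\{f_i,g_i\}$ lies outside $V$.

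Hence each of the triples $(f_j,g_j,1)$ and $(f_j,g_j,h_i)$ has a non-zero $3\times3$ minor. Its absolute value is at most $6H^3<q$, so the triple remains linearly independent modulo $q$. By (F2), the system $f_j\equiv g_j\equiv0$ has exactly $q^{r-2}$ solutions modulo $q$, and each $h_i$ vanishes on at most $q^{r-3}$ of them. As $k<q$, there is a solution $\mathbf z$ at which no $h_i$ vanishes modulo $q$. $\square$

### 2.3 Proof of Theorem 2

**Dependent pairs.** Suppose that $(f_i,g_i)$ is not independent. Then $f_i=\alpha h$ and $g_i=\beta h$ for some $\alpha,\beta\in\mathbb N$ and some linear polynomial $h$ with coefficients in $\mathbb N$. On $\mathbb N^r$ we have $\gamma_i=\gcd(\alpha,\beta)\,h$. This polynomial is either constant, or at least $s$ whenever all variables are at least $s$. In both cases, every $\mathbf v$ with entries at least $t$ satisfies the required equality for $i$.

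We may thus discard these pairs and assume that all pairs are independent. If none remains, take $\mathbf v=(t,\dots,t)$.

**The construction.** By (2), every $\gamma_i(\mathbf a)$ is positive. Define

$$I:=\{i:\gamma_i(\mathbf a)<s\},\qquad M_0:=(4k)!\,\prod_{i=1}^k\delta_i\,\prod_{i\in I}\gamma_i(\mathbf a)^2,\qquad J:=\{j:\gamma_j(\mathbf a)\nmid M_0\}.$$

The sets $I$ and $J$ are disjoint. For $j\in J$, let $q_j$ be the $(6kH^3+j)$-th prime. These primes are distinct and exceed $6kH^3$. They do not divide $M_0$, whose prime factors are at most $\max(4k,H^2)$.

For each $j\in J$, Lemma 2 gives a point $\mathbf z_j$ such that $q_j\mid\gamma_j(\mathbf z_j)$, and $q_j\nmid\gamma_i(\mathbf z_j)$ for all $i\in I$. Put $M:=M_0\prod_{j\in J}q_j$. By the CRT, there is $\mathbf w\in[t,t+M]^r$ with

$$\mathbf w\equiv\mathbf a\pmod{M_0},\qquad \mathbf w\equiv\mathbf z_j\pmod{q_j}\quad\text{for all } j\in J.$$

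Let $\mathbf v$ be the point that Lemma 1 gives for $M$ and $\mathbf w$. It satisfies the same congruences, and its entries are at least $t$. By (2), every $\gamma_i(\mathbf v)$ is positive.

The $m$-th prime is $O(m\log m)$ by Chebyshev's estimate [8, Theorem 9]. So $M$ is a product of $O(k)$ factors of size $(kH)^{O(1)}$, and $\|\mathbf v\|\le r\,t^2(kH)^{O(k)}$.

**Correctness.** There are three cases.

- *Case $i\in J$.* By (F1), $q_i\mid\gamma_i(\mathbf v)$, so $\gamma_i(\mathbf v)\ge q_i>s$. Also $\gamma_i(\mathbf a)\ge s$, because $i\notin I$.

- *Case $i\notin I\cup J$.* Since $\gamma_i(\mathbf a)\mid M_0$, (F1) gives $\gamma_i(\mathbf a)\mid\gamma_i(\mathbf v)$. Hence $\gamma_i(\mathbf v)\ge\gamma_i(\mathbf a)\ge s$.

- *Case $i\in I$.* Write $d:=\gamma_i(\mathbf a)$. As before, $d\mid\gamma_i(\mathbf v)$. Suppose that $pd\mid\gamma_i(\mathbf v)$ for some prime $p$. Then $p\mid M$ by Lemma 1. By (F1) and the choice of the $\mathbf z_j$, the prime $p$ is none of the $q_j$, so $p\mid M_0$. Since also $d^2\mid M_0$, we get $pd\mid M_0$, whether or not $p$ divides $d$. Now (F1) gives $pd\mid\gamma_i(\mathbf a)=d$, a contradiction. Hence $\gamma_i(\mathbf v)=d$. $\square$

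## 3 Solutions of polynomial bit length for IP-GCD

We use the classical decomposition of von zur Gathen and Sieveking [14]; see [10, Theorem 3] for this form of the bound.

**Proposition 1.** *Consider a system of linear inequalities in $n$ variables whose coefficients and constants are integers of absolute value at most $s$, where $s\ge2$. Its set of integer solutions is a finite union of sets $\mathbf u+E\,\mathbb N^n$, with $\mathbf u\in\mathbb Z^n$, $E\in\mathbb Z^{n\times n}$ and $\|\mathbf u\|,\|E\|\le(n+1)(ns)^n$.*

### 3.1 Translation into non-negative coefficients

Fix an instance of IP-GCD and a solution $\mathbf x^*$. We may assume $n\ge 1$, and also $k\ge1$ by adding the constraint $\gcd(1,1)=1$. Let $s\ge2$ be the least integer exceeding the absolute value of every number in the instance.

**Step I: fix the signs.** Negating $f_i$ or $g_i$ does not change their GCD, so we may assume $f_i(\mathbf x^*)\ge0$ and $g_i(\mathbf x^*)\ge0$. Choose $\sigma\in\{1,-1\}$ with $\sigma\,\mathbf c^\top\mathbf x^*\ge0$. Then $\mathbf x^*$ lies in the polyhedron $P$ defined by

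$$A\mathbf x\le\mathbf b,\qquad \sigma\,\mathbf c^\top\mathbf x\ge0,\qquad f_i(\mathbf x)\ge0,\quad g_i(\mathbf x)\ge0\quad(1\le i\le k).$$

Proposition 1 gives $\mathbf u$, $E$ and $\mathbf a\in\mathbb N^n$ with $\mathbf x^*=\mathbf u+E\mathbf a$ and $\mathbf u+E\,\mathbb N^n\subseteq P$.

**Step II: substitute the small entries.** For every $j$ with $a_j<s$, add $a_j$ times the $j$-th column of $E$ to $\mathbf u$. Then delete these columns of $E$ and these entries of $\mathbf a$. Let $r\le n$ be the number of remaining entries. We now have

$$\mathbf x^*=\mathbf u+E\mathbf a,\qquad \mathbf u+E\,\mathbb N^r\subseteq P,\qquad \|\mathbf u\|,\|E\|\le(ns)^{O(n)},$$

and all entries of $\mathbf a$ are at least $s$. If $r=0$, then $\mathbf x^*=\mathbf u$ itself satisfies (1), and there is nothing to prove for either feasibility or optimality. So assume $r\ge1$.

By the definition of $P$, the linear polynomials

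$$f_i(\mathbf u+E\mathbf y),\qquad g_i(\mathbf u+E\mathbf y),\qquad \ell(\mathbf y):=\sigma\,\mathbf c^\top(\mathbf u+E\mathbf y)$$

are non-negative on all of $\mathbb N^r$. Their coefficients are therefore non-negative. They lie in $[0,H]$ for some $H$ with $s\le H\le(ns)^{O(n)}$.

### 3.2 Proof of Theorem 1

**Feasibility.** Apply Theorem 2 to the pairs $\big(f_i(\mathbf u+E\mathbf y),\,g_i(\mathbf u+E\mathbf y)\big)$ and the point $\mathbf a$. For each $t\ge s$, let $\mathbf v_t$ be the resulting point, and put $\mathbf x_t:=\mathbf u+E\mathbf v_t\in P$.

The GCDs at $\mathbf x_t$ and at $\mathbf x^*$ agree after truncation at $s$. Since every $d_i<s$, each $\mathbf x_t$ is a solution. The solution $\mathbf x_s$ satisfies (1), so it has polynomial bit length.

**Optimization.** Take $\mathbf x^*$ to be optimal.

Suppose that $\sigma=-1$. Optimality gives $\ell(\mathbf v_t)\le\ell(\mathbf a)$ for all $t\ge s$. A non-constant $\ell$ would satisfy $\ell(\mathbf v_t)\ge t$ for all such $t$. So $\ell$ is constant, and $\mathbf x_s$ is optimal.

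Suppose that $\sigma=1$. The optimal value $\mu:=\mathbf c^\top\mathbf x^*$ satisfies $0\le\mu\le\mathbf c^\top\mathbf x_s$, so it has polynomial bit length. Adding the inequality $\mathbf c^\top\mathbf x\le\mu$ gives a feasible instance of polynomial size. By the feasibility part, that instance has a solution of polynomial bit length, and this solution is optimal for the original instance.

**Complexity.** A solution of polynomial bit length can be guessed, and then checked in polynomial time with Euclid's algorithm. NP-hardness is inherited from integer programming [9]. $\square$

## Appendix A: The exponent in (1) has the right order

This appendix is not needed for Theorem 1. Fix $n\ge2$ and $k\ge1$, and let $s$ be large. By the prime number theorem, there are $\Omega(s^{n-1}/\log s)$ primes $p$ with $s^{n-1}/2\le p<s^{n-1}$. The interval $[0,s^{n-1}-1]$ consists of $s^{n-2}$ blocks of $s$ consecutive integers, so some block contains $k$ of these primes, say $p_1<\dots<p_k$.

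Let $e_1,\dots,e_{n-1}$ be the base-$s$ digits of $p_1$, most significant first. Consider the instance

$$
\begin{aligned}
&x_1=e_1,\qquad x_j=s\,x_{j-1}+e_j\quad(2\le j\le n-1),\\
&x_n\ge1,\qquad \gcd\big(x_{n-1}+(p_i-p_1),\,x_n\big)\ge2\quad(1\le i\le k).
\end{aligned}
$$

Its numbers have absolute value at most $s$. The equations force $x_{n-1}=p_1$, so the $i$-th GCD constraint says that $p_i\mid x_n$. The instance is thus feasible, and every solution has $x_n\ge(s^{n-1}/2)^k$.

## References

[1] I. Barros, M. Cadilhac and G. A. Pérez. NEXP-completeness of existential Presburger arithmetic with divisibility. arXiv:2606.14167, 2026.

[2] A. P. Bel'tyukov. Decidability of the universal theory of natural numbers with addition and divisibility. *J. Soviet Math.* 14, 1980.

[3] A. Bodin and P. Dèbes. Coprime values of polynomials in several variables. arXiv:2105.13883, 2021.

[4] I. Borosh and L. B. Treybig. Bounds on positive integral solutions of linear Diophantine equations. *Proc. Amer. Math. Soc.* 55, 1976.

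[5] L. Carroll and M. Elder. Testing epimorphism onto the bicyclic monoid is NP-complete. arXiv:2610.08198, 2026.

[6] R. Défossez, C. Haase, A. Mansutti and G. A. Pérez. Integer programming with GCD constraints. *SODA*, 2024. arXiv:2308.13609.

[7] T. Ekedahl. An infinite version of the Chinese remainder theorem. *Comment. Math. Univ. St. Pauli* 40, 1991.

[8] G. H. Hardy and E. M. Wright. *An Introduction to the Theory of Numbers*. Oxford University Press, 5th edition, 1979.

[9] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.

[10] A. Lechner, J. Ouaknine and J. Worrell. On the complexity of linear arithmetic with divisibility. *LICS*, 2015.

[11] L. Lipshitz. The Diophantine problem for addition and divisibility. *Trans. Amer. Math. Soc.* 235, 1978.

[12] B. Poonen. Squarefree values of multivariable polynomials. *Duke Math. J.* 118, 2003.

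[13] M. R. Starchak. Positive existential definability with unit, addition and coprimeness. *ISSAC*, 2021.

[14] J. von zur Gathen and M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. Amer. Math. Soc.* 72, 1978.
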